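\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}

\title{Adsorbed self-avoiding walks pulled at arbitrary vertices:\\ exact free energy, phase diagram and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-avoiding walk on $\mathbb Z^d$, $d\ge2$, is tethered at one end to an adsorbing surface and pulled at the vertex a fraction $\alpha$ of the way along its length. The free energy is known for $\alpha\ge\frac12$. For $\alpha<\frac12$ there is an additional mixed phase, in which only bounds have been available. We determine the free energy for every $\alpha$ in terms of the free energies of pure adsorption and pure pulling. This locates the boundaries between the adsorbed, mixed and ballistic phases and proves that they are all first order. The proof rests on a large deviation principle for the height profile of the walk. This principle also gives the limiting shape in each of these phases, the force-extension curve at fixed height, and an explicit free energy when pulling forces are distributed along the walk in any way.
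\end{abstract}

\section{Introduction}
\label{sec:intro}

A long polymer in a good solvent near an attractive wall can be modelled by a self-avoiding walk in a half-space, with a weight $a$ for each vertex in the boundary \cite{HTW,MadrasSlade}. Atomic force microscopy makes it possible to lift a single adsorbed molecule from the wall \cite{Zhang}. In the model, the force contributes a weight $y$ for each unit of height of the vertex being pulled.

Pulling at the free end is well understood. Let $\kappa(a)$ be the free energy with no force and $\lambda(y)$ the free energy with no attraction. The free energy with both present is $\max[\kappa(a),\lambda(y)]$ \cite{JvRW2013}. An adsorbed walk therefore becomes ballistic at the value $y_c(a)$ for which $\lambda(y_c)=\kappa(a)$, and this transition is first order \cite{GJW}.

The tip of the microscope can, however, pick up any monomer. Janse van Rensburg and Whittington \cite{JvRW2017} found the free energy of an $n$-edge walk pulled at its mid-point and, more generally, at vertex $\lfloor\alpha n\rfloor$ with $\alpha\ge\frac12$. For $\alpha<\frac12$ they obtained a lower bound which shows that there is a further phase. Bradly, Janse van Rensburg, Owczarek and Whittington \cite{Bradly} used this to bound the boundaries of this \emph{mixed} phase, and studied it by Monte Carlo methods. They left open its free energy, a rigorous determination of the location and order of its transitions, and the question of whether it extends to the adsorption critical point.

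We prove that, for every $0<\alpha<1$ and all $a,y>0$, the free energy is
\begin{equation}
\phi_\alpha(a,y)=\max\Big[\kappa(a),\ \alpha\lambda\big(y/y_c(a)\big)+(1-\alpha)\kappa(a),\ \alpha\lambda(y)+(1-\alpha)\log\mu_d\Big].
\label{eq:main}
\end{equation}
Here $\mu_d$ is the growth constant of self-avoiding walks, and $y_c(a)=1$ if the attraction is too weak to adsorb the walk. The middle term is the new one. It describes an asymmetric loop. The strand leading down to the adsorbed part of the walk carries exactly the force needed to peel it, and the strand leading to the tether carries the remainder. Throughout the mixed phase this term is strictly larger than the bound of \cite{JvRW2017,Bradly}.

We obtain (\ref{eq:main}) in Section \ref{sec:pull} from a variational formula for the height profile, which is proved in Sections \ref{sec:slope} and \ref{sec:profile}. Sections \ref{sec:phase} and \ref{sec:lowT} describe the phase diagram. Section \ref{sec:height} treats a vertex held at a fixed height, and Section \ref{sec:many} solves the problem for any number of pulling forces.

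Several ideas come from earlier work. Unfolding is due to Hammersley and Welsh \cite{HW}, and we combine it with most popular heights as in \cite{JvRW2017}. The variational formula is a self-avoiding counterpart of Mogulskii's theorem \cite{DZ} and of its versions for pinned random walks \cite{BFO,FS}, which also reward the zero set of the profile. Khettabi and Velenik \cite{KV} have found the limiting shape of planar self-repelling polymers with fixed ends in a uniform field, with no surface present. Kapri, Bhattacharjee and Seno \cite{KBS} found an analogous extra phase, a triple point and a dependence on the ensemble in a directed model of DNA unzipped from an interior point.

\section{Notation and earlier results}
\label{sec:notation}

Fix $d\ge2$, give $\mathbb Z^d$ coordinates $(x_1,\dots,x_d)$ and write $\mu=\mu_d$. The number $c_n$ of $n$-edge self-avoiding walks from the origin is $\mu^{n+o(n)}$. The \emph{height} $z_i$ of vertex $i$ of a walk, $0\le i\le n$, is its $x_d$-coordinate. A self-avoiding walk from the origin is \emph{positive} if all $z_i\ge0$, and it is a \emph{loop} if in addition $z_n=0$. A \emph{visit} is an index $i\ge1$ with $z_i=0$, and $v$ is the number of visits. Summing over $n$-edge positive walks $\omega$, define
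\[
C_n^+(a,y)=\sum_\omega a^vy^{z_n},\qquad W_n^\alpha(a,y)=\sum_\omega a^vy^{z_{\lfloor\alpha n\rfloor}}.
\]

The limit $\kappa(a)=\lim\frac1n\log C_n^+(a,1)$ exists, is convex in $\log a$, and is unchanged if only loops are counted. There is an $a_c>1$ with $\kappa(a)=\log\mu$ for $a\le a_c$ and $\kappa(a)>\log\mu$ for $a>a_c$ \cite{HTW}. The limit $\lambda(y)=\lim\frac1n\log C_n^+(1,y)$ also exists \cite{JvRW2013}. It equals $\log\mu$ for $y\le1$ and is larger for $y>1$ \cite{Beaton,IV}. For $\alpha<\frac12$ the lower bound on the free energy used in \cite{JvRW2017,Bradly} is
\begin{equation}
\chi=2\alpha\lambda(\sqrt y)+(1-2\alpha)\kappa(a).
\label{eq:chi}
\end{equation}

We call a self-avoiding walk \emph{unfolded} if its first vertex is the only one with the smallest $x_1$-coordinate and its last vertex is the only one with the largest. A concatenation of unfolded walks is self-avoiding and unfolded. Any self-avoiding walk can be unfolded by reflecting subwalks in hyperplanes $x_1=\text{constant}$ and then adding an edge in the $x_1$-direction at each end. This map is at most $e^{O(\sqrt n)}$ to one \cite{HW,HTW}, and the reflections change no heights. Hence unfolded positive walks still have free energy $\lambda(y)$, and unfolded loops still have free energy $\kappa(a)$.

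It is convenient to use the reduced force $f=\log y$. Let $Z_n(f)=\sum e^{fz_n}$, summed over \emph{all} $n$-edge self-avoiding walks from the origin. This is an even function of $f$. For $f\ge0$, cutting a walk at its first lowest vertex gives
\[
C_n^+(1,e^f)\le Z_n(f)\le\sum_{m=0}^nc_mC_{n-m}^+(1,e^f).
\]
Therefore
\[
\Lambda(f)\equiv\lim_{n\to\infty}\tfrac1n\log Z_n(f)=\lambda(e^{|f|}).
\]
The function $\Lambda$ is convex. Comparison with a straight walk and with all nearest neighbour walks gives
\begin{equation}
|f|\le\Lambda(f)\le\log(2\cosh f+2d-2).
\label{eq:largef}
\end{equation}

We use two further results, both valid for all $d\ge2$. Ioffe and Velenik \cite[Section 1.4]{IV} proved that, under any non-zero force, the displacement per edge satisfies a large deviation principle whose convex rate function is real analytic near its minimum, the minimum being quadratic and non-degenerate. By Legendre duality, $\Lambda$ is real analytic with $\Lambda''>0$ for $f\ne0$. Duminil-Copin and Hammond \cite{DCH} proved that, for each $u>0$, the fraction of $n$-edge self-avoiding walks reaching distance $un$ from the origin is exponentially small. This gives $\Lambda(f)\le\log\mu+u|f|$ for small $|f|$, so $\Lambda'(0)=0$. In summary, $\Lambda$ is even, strictly convex and continuously differentiable, and $\Lambda'$ is an increasing bijection from $\mathbb R$ to $(-1,1)$.

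Finally we write $\kappa=\kappa(a)$, and define $\Delta\ge0$ and $g\ge0$ by
\begin{equation}
\Delta=\kappa-\log\mu,\qquad\Lambda(g)=\kappa,\qquad y_c(a)=e^g.
\label{eq:g}
\end{equation}
Both $\Delta$ and $g$ vanish for $a\le a_c$. For $a\ge a_c$ they are continuous and strictly increasing, and they tend to infinity with $a$.

\section{Walks with a prescribed slope}
\label{sec:slope}

For $|u|\le1$ define $\sigma(u)=\inf_f[\Lambda(f)-fu]$. This function is even and concave, and $0\le\sigma(u)\le\sigma(0)=\log\mu$. Being also upper semicontinuous, it is continuous on $[-1,1]$. We shall repeatedly use the inequality
\begin{equation}
\sigma(u)+fu\le\Lambda(f),\qquad\text{with equality if and only if }u=\Lambda'(f).
\label{eq:fenchel}
\end{equation}
In this section we construct unfolded walks, with entropy $\sigma(u)$ per edge, whose height changes steadily at rate $u$. Let $c_N^\ddagger(j)$ be the number of $N$-edge unfolded positive walks with $z_N=j$.

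\begin{lemm}
\label{lem:block}
For $0\le u<1$ there are integers $j_N\ge0$ with $j_N/N\to u$ and $\frac1N\log c_N^\ddagger(j_N)\to\sigma(u)$.
\end{lemm}

\begin{proof}
Choose $f\ge0$ with $\Lambda'(f)=u$, and let $j_N$ maximize $c_N^\ddagger(j)e^{fj}$. There are at most $N+1$ values of $j$, so
\begin{equation}
c_N^\ddagger(j_N)e^{fj_N}=e^{N\Lambda(f)+o(N)}.
\label{eq:popular}
\end{equation}
For every real $\theta$ we have $c_N^\ddagger(j_N)e^{(f+\theta)j_N}\le Z_N(f+\theta)$. Each limit point $w$ of $j_N/N$ therefore satisfies $\theta w\le\Lambda(f+\theta)-\Lambda(f)$ for all $\theta$, which forces $w=u$. The second limit now follows from (\ref{eq:popular}) and (\ref{eq:fenchel}).
\end{proof}

For $\rho>0$ let $T_m(k,\rho)$ be the number of $m$-edge unfolded walks from the origin with $z_m=k$ and with
\[
z_i\ge\min[0,k],\qquad|z_i-ik/m|\le\rho m\qquad\text{for }0\le i\le m.
\]

\begin{lemm}
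\label{lem:tube}
If $m\to\infty$ and $k/m\to u\in(-1,1)$, then $\liminf\frac1m\log T_m(k,\rho)\ge\sigma(u)$ for every $\rho>0$.
\end{lemm}

\begin{proof}
Reversing a walk, reflecting it in $x_1=0$ and translating it shows that $T_m(k,\rho)=T_m(-k,\rho)$. We may thus assume that $k\ge0$ and $u\ge0$. Fix $0<\delta<\min[1,\rho/3]$. By Lemma \ref{lem:block} there are $N$ and $j$ with
\[
|j/N-u|\le\tfrac12\delta(1-u),\qquad\tfrac1N\log c_N^\ddagger(j)\ge\sigma(u)-\delta.
\]
Concatenate $r=\lfloor(1-\delta)m/N\rfloor$ walks counted by $c_N^\ddagger(j)$. There remain $m-rN=\delta m+O(1)$ edges, and for large $m$
\[
|k-rj|\le|k-um|+u(m-rN)+rN|u-j/N|\le\tfrac12(1+u)\delta m+o(m)\le m-rN-2.
\]
We can therefore finish with one edge in the $x_1$-direction, then $|k-rj|$ vertical edges leading to height $k$, and then at least one more edge in the $x_1$-direction. The result is unfolded and positive.

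Along the first $rN$ edges $|z_i-ik/m|\le\frac12\delta m+o(m)$. This quantity changes by at most $2$ at each later edge, so it never exceeds $\frac52\delta m+o(m)\le\rho m$. Hence $T_m(k,\rho)\ge c_N^\ddagger(j)^r$ for large $m$, and the lower limit is at least $(1-\delta)(\sigma(u)-\delta)$. Let $\delta\to0$.
\end{proof}

\section{Adsorbing walks with a prescribed height profile}
\label{sec:profile}

Fix $a>0$. Let $\HH$ be the set of functions $h:[0,1]\to[0,\infty)$ with $h(0)=0$ and $|h(s)-h(t)|\le|s-t|$. It is compact in the supremum norm. The \emph{profile} $H_\omega\in\HH$ of an $n$-edge positive walk is the linear interpolation of the points $(i/n,z_i/n)$. Writing $|\cdot|$ for the Lebesgue measure of a set, define
\begin{equation}
S(h)=\int_{\{h>0\}}\sigma(h'(s))\,ds+\kappa\,|\{h=0\}|=\int_0^1\sigma(h'(s))\,ds+\Delta\,|\{h=0\}|.
\label{eq:S}
\end{equation}
The two expressions agree because $h'=0$ almost everywhere on $\{h=0\}$. An interval of length $\ell$ contributes at most $\kappa\ell$ to $S$.

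Let $Q_n(h,\rho)$ be the sum of $a^v$ over $n$-edge positive walks with $\|H_\omega-h\|<\rho$. The next two lemmas identify $S(h)$ as the free energy of walks with profile close to $h$.

\begin{lemm}
\label{lem:lower}
For every $h\in\HH$ and $\rho>0$,
\[
\liminf_{n\to\infty}\tfrac1n\log Q_n(h,\rho)\ge S(h).
\]
If $h$ is linear, with slope in $(-1,1)$, on each interval of a partition $0=s_0<\dots<s_K=1$, this remains true when we count only walks with $z_{\lfloor s_in\rfloor}=\lfloor nh(s_i)\rfloor$ for all $i$.
\end{lemm}

\begin{proof}
Suppose first that $h$ is piecewise linear as described. We build the walk from $K$ unfolded subwalks, with the lengths and end heights in the statement. On an interval where $h$ is not identically zero we use a translate of any walk counted by the appropriate $T_m(k,\rho/2)$. Such a subwalk never goes below its lower end, so it stays in the half-space. On an interval where $h\equiv0$ we concatenate as many unfolded $N$-edge loops as will fit, with $N$ fixed, and finish with fewer than $N$ edges in the $x_1$-direction.

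Different choices give different positive walks, and for large $n$ they all satisfy $\|H_\omega-h\|<\rho$. A subwalk of the first kind can have a visit at vertex $i$ only if $h(i/n)<\rho$. For small $\rho$ these subwalks contain at most $C\rho n+O(1)$ such vertices, where $C$ depends only on $h$. Using Lemma \ref{lem:tube}, and letting $n\to\infty$ and then $N\to\infty$, we obtain
\[
\liminf_{n\to\infty}\tfrac1n\log Q_n(h,\rho)\ge S(h)-C\rho|\log a|.
\]
The left side is non-decreasing in $\rho$, so the last term can be dropped.

For general $h$ it is enough to find a piecewise linear $\tilde h$ of the above kind with $\|\tilde h-h\|<\rho/2$ and $S(\tilde h)\ge S(h)$, since $Q_n(h,\rho)\ge Q_n(\tilde h,\rho/2)$. We make three changes, each of which moves the function by at most a small number $\delta$.
\begin{enumerate}
\item Multiply by $1-\delta$. The zero set is unchanged, and $\sigma(h')$ does not decrease because $\sigma$ is even and concave.
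\item Replace the function by zero on each component of $\{h>0\}$ shorter than $\delta$. This does not decrease $S$, since $\sigma\le\kappa$. Finitely many components remain.
\item Interpolate linearly on a partition of mesh at most $\delta$ that contains the ends of these components. The zero set does not shrink, and $\int_0^1\sigma(h')\,ds$ does not decrease, by Jensen's inequality.
\end{enumerate}
The resulting function has slopes of absolute value at most $1-\delta$, and we take $\delta<\rho/6$.
\end{proof}

\begin{lemm}
\label{lem:upper}
For every $h\in\HH$ and $\eta>0$ there is a $\rho>0$ such that
\[
\limsup_{n\to\infty}\tfrac1n\log Q_n(h,\rho)\le S(h)+\eta.
\]
\end{lemm}

\begin{proof}
Divide $[0,1]$ into $K$ closed intervals of equal length. Call an interval $I$ \emph{raised} if $h$ has no zero in it, and write $u_I$ for the mean slope of $h$ on $I$. Let $U_K$ be the step function equal to $\sigma(u_I)$ on each raised interval and to $\kappa$ on the others. For almost every $s$, as $K\to\infty$, $U_K(s)$ tends to $\sigma(h'(s))$ if $h(s)>0$ and to $\kappa$ if $h(s)=0$. By bounded convergence we can fix $K$ with $\int_0^1U_K\,ds\le S(h)+\eta/3$.

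For each raised $I$ choose $f_I$ with $\Lambda(f_I)-f_Iu_I\le\sigma(u_I)+\eta/3$. Take $\rho$ smaller than the minimum of $h$ on the raised intervals, and so small that $2\rho\sum_I|f_I|\le\eta/3$. Cut each walk counted by $Q_n(h,\rho)$ at the vertices $\lfloor in/K\rfloor$, and ignore the mutual avoidance of the $K$ subwalks. Each has $m=n/K+O(1)$ edges.

The subwalk belonging to a raised interval has no visits, and its change of height is within $2\rho n+O(1)$ of $u_In/K$. Given its first vertex, the number of possibilities is at most
\[
Z_m(f_I)\exp\big[-f_Iu_In/K+2|f_I|\rho n+O(1)\big].
\]
Any other subwalk can be cut at its first vertex in the surface, if it has one. Whatever its first vertex, the total weight of the possibilities is at most
\[
c_m+\max[1,a]\sum_{l=0}^mc_lC_{m-l}^+(a,1)=e^{m\kappa+o(m)}.
\]
The product of these $K$ bounds is at most $\exp[n(\int_0^1U_K\,ds+2\eta/3)+o(n)]$, as required.
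\end{proof}

\begin{theo}
\label{th:ldp}
The functional $S$ is upper semicontinuous. For every continuous $G:\HH\to\mathbb R$ and every non-empty closed $\KK\subseteq\HH$,
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\sum_{\omega:\,H_\omega\in\KK}a^ve^{nG(H_\omega)}\le\max_{h\in\KK}\,[S(h)+G(h)].
\label{eq:ldp}
\end{equation}
When $\KK=\HH$ the limit exists and equality holds. If positive walks have probabilities proportional to $a^ve^{nG(H_\omega)}$, then for each $\rho>0$ the probability that $H_\omega$ is at distance at least $\rho$ from the set of maximizers of $S+G$ is exponentially small in $n$.
\end{theo}

\begin{proof}
This is the usual argument for Varadhan's lemma \cite{DZ}. Given $h$ and $\eta$, take $\rho$ from Lemma \ref{lem:upper}. If $\|\tilde h-h\|<\rho/2$ then $Q_n(\tilde h,\rho/2)\le Q_n(h,\rho)$, so Lemma \ref{lem:lower} gives $S(\tilde h)\le S(h)+\eta$. Thus $S$ is upper semicontinuous and the maxima are attained.

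Around each $h\in\KK$ choose an open ball for which Lemma \ref{lem:upper} holds and on which $G\le G(h)+\eta$. Finitely many of these balls cover $\KK$. Summing over them and letting $\eta\to0$ proves (\ref{eq:ldp}). When $\KK=\HH$, Lemma \ref{lem:lower} applied to small balls around a maximizer gives the matching lower bound. For the last assertion, apply (\ref{eq:ldp}) to the closed set of profiles at distance at least $\rho$ from the maximizers. If this set is not empty, the maximum of $S+G$ on it is strictly smaller than the maximum on $\HH$.
\end{proof}

\section{Applying the force at an arbitrary vertex}
\label{sec:pull}

Since $|z_{\lfloor\alpha n\rfloor}-nH_\omega(\alpha)|\le1$, Theorem \ref{th:ldp} shows that $\phi_\alpha(a,y)=\lim\frac1n\log W_n^\alpha(a,y)$ exists and equals the maximum over $\HH$ of
\[
J(h)=S(h)+fh(\alpha),\qquad f=\log y.
\]
We shall compare $J$ with $\kappa$ and with the two quantities
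\[
M=\alpha\Lambda(f-g)+(1-\alpha)\kappa,\qquad B=\alpha\Lambda(f)+(1-\alpha)\log\mu.
\]

\begin{theo}
\label{th:main}
For all $d\ge2$, $0<\alpha<1$ and $a,y>0$, the free energy $\phi_\alpha(a,y)$ is given by (\ref{eq:main}).
\end{theo}

\begin{proof}
If $f\le0$ then $J(h)\le\kappa=J(0)$, in agreement with (\ref{eq:main}). Let $f>0$. The middle term of (\ref{eq:main}) equals $M$ when $f\ge g$, and both are at most $\kappa$ when $f<g$. We must therefore show that $\max J=\max[\kappa,M,B]$.

We begin with the upper bound. If $h(\alpha)=0$ then $J(h)\le\kappa$. Otherwise let $p<\alpha$ be the last zero of $h$ before $\alpha$. If $h$ has no zero after $\alpha$, we write $fh(\alpha)=f\int_p^\alpha h'\,ds$, and (\ref{eq:fenchel}) gives
\begin{equation}
J(h)\le p\kappa+(\alpha-p)\Lambda(f)+(1-\alpha)\log\mu.
\label{eq:tail}
\end{equation}
If $h$ has a first zero $q$ after $\alpha$, we share the force unequally between the two sides of the loop:
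\[
fh(\alpha)=(f-g)\int_p^\alpha h'\,ds-g\int_\alpha^qh'\,ds.
\]
Using (\ref{eq:fenchel}) on each side, and then $\Lambda(-g)=\kappa$, we find
\begin{align}
J(h)&\le p\kappa+(\alpha-p)\Lambda(f-g)+(q-\alpha)\Lambda(-g)+(1-q)\kappa\nonumber\\
&=p\kappa+(\alpha-p)\Lambda(f-g)+(1-\alpha)\kappa.
\label{eq:loop}
\end{align}
The bounds (\ref{eq:tail}) and (\ref{eq:loop}) are affine in $p$. They equal $B$ and $M$ respectively at $p=0$, and are at most $\kappa$ at $p=\alpha$. Hence $J\le\max[\kappa,M,B]$.

For the lower bound we have $J(0)=\kappa$ and $J(h_B)=B$, where
\[
h_B(s)=\Lambda'(f)\min[s,\alpha].
\]
It remains to attain $M$ when $M>\max[\kappa,B]$. In that case $g>0$, since otherwise $M=B$, and $M>\kappa$ gives $f>2g$. Convexity of $\Lambda$ and the inequality $B<M$ give
\[
\alpha g\Lambda'(f-g)\le\alpha[\Lambda(f)-\Lambda(f-g)]<(1-\alpha)\Delta\le(1-\alpha)g\Lambda'(g).
\]
Consequently
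\begin{equation}
q^*=\alpha\left(1+\frac{\Lambda'(f-g)}{\Lambda'(g)}\right)\qquad\text{satisfies}\qquad2\alpha<q^*<1.
\label{eq:qstar}
\end{equation}
The walk is thus long enough to return to the surface, and we can define
\[
h_M(s)=\begin{cases}\Lambda'(f-g)\,s,&0\le s\le\alpha,\\ \Lambda'(g)\,(q^*-s),&\alpha\le s\le q^*,\\0,&q^*\le s\le1.\end{cases}
\]
This profile gives equality in (\ref{eq:loop}) with $p=0$, so $J(h_M)=M$.
\end{proof}

For $a\le a_c$ we recover the known free phase ($y\le1$) and ballistic phase ($y>1$), and for $a>a_c$ and $y\le1$ the walk is adsorbed. When $a>a_c$ and $y>1$ we call the walk \emph{adsorbed}, \emph{mixed} or \emph{ballistic} according as $\kappa$, $M$ or $B$ is strictly the largest of the three.

\begin{theo}
\label{th:shape}
Let $a>a_c$ and $y>1$. In the adsorbed, mixed and ballistic phases the profile converges to $0$, $h_M$ and $h_B$ respectively. For each $\rho>0$, the probability of a deviation of at least $\rho$ in the supremum norm is exponentially small in $n$.
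\end{theo}

\begin{proof}
By Theorem \ref{th:ldp} we need only show that the maximizer $h$ of $J$ is unique. Since $\sigma\le\log\mu<\kappa$, an interval of length $\ell>0$ contributes $\kappa\ell$ to $S$ only if $h$ vanishes on it.

In the adsorbed phase the bounds (\ref{eq:tail}) and (\ref{eq:loop}) are less than $\kappa$ for all $p<\alpha$. Hence $h(\alpha)=0$ and $S(h)=\kappa$, so $h\equiv0$. In the mixed phase $h$ must give equality in (\ref{eq:loop}) with $p=0$. By (\ref{eq:fenchel}) its slope is almost everywhere $\Lambda'(f-g)$ on $(0,\alpha)$ and $-\Lambda'(g)$ on $(\alpha,q)$. It vanishes after $q$, so $h=h_M$. In the ballistic phase $h$ must give equality in (\ref{eq:tail}) with $p=0$. Its slope is then $\Lambda'(f)$ before $\alpha$ and $\Lambda'(0)=0$ afterwards, so $h=h_B$.
\end{proof}

\begin{remark}
In the mixed phase $f>2g$, so strict convexity gives
\[
\phi_\alpha-\chi=\alpha\big[\Lambda(f-g)+\Lambda(g)-2\Lambda(f/2)\big]>0.
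\]
The bound (\ref{eq:chi}) is therefore attained nowhere in this phase. It comes from symmetric loops occupying a fraction $2\alpha$ of the walk, while the loop in the limiting profile occupies the larger fraction $q^*$ of (\ref{eq:qstar}).
\end{remark}

\section{The phase diagram}
\label{sec:phase}

For $a>a_c$ define
\[
\alpha_1(a)=\frac{\Delta}{\Delta+g},\qquad\alpha_2(a)=\frac{\Lambda(g)-\log\mu}{\Lambda(2g)-\log\mu}.
\]

\begin{theo}
\label{th:phases}
Let $a>a_c$. Then $0<\alpha_1<\alpha_2<\frac12$, and the following hold.
\begin{enumerate}
\item[(i)] If $\alpha\le\alpha_1$, the walk is adsorbed for $y<y_c^2$ and mixed for all $y>y_c^2$.
\item[(ii)] If $\alpha_1<\alpha<\alpha_2$, it is adsorbed for $y<y_c^2$, mixed for $y_c^2<y<y_{MB}$ and ballistic for $y>y_{MB}$. Here $y_{MB}$ is the unique solution greater than $y_c^2$ of
\[
\alpha\,[\lambda(y)-\lambda(y/y_c)]=(1-\alpha)\Delta.
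\]
\item[(iii)] If $\alpha\ge\alpha_2$, it passes directly from the adsorbed to the ballistic phase at the solution of $\lambda(y)=\log\mu+\Delta/\alpha$.
\end{enumerate}
Each of these transitions is first order, and $\phi_\alpha(a,y)$ is real analytic in $y$ at every other $y>0$.
\end{theo}

\begin{proof}
The function $D(f)=\Lambda(f)-\Lambda(f-g)$ is continuous and strictly increasing. It satisfies $D(g)=\Delta$, and (\ref{eq:largef}) shows that $D(f)\to g$ as $f\to\infty$. Hence $\Delta<D(2g)<g$. Since $\alpha_2=\Delta/(\Delta+D(2g))$, this gives $0<\alpha_1<\alpha_2<\frac12$.

For $f>0$ the difference $M-\kappa$ has the sign of $f-2g$. The difference
\[
B-M=\alpha D(f)-(1-\alpha)\Delta
\]
is strictly increasing in $f$. It is negative at $f=2g$ exactly when $\alpha<\alpha_2$, and it eventually becomes positive exactly when $\alpha>\alpha_1$. If $\alpha<\alpha_2$ we therefore have $B<M<\kappa$ for $0<f<2g$, and (i) and (ii) follow. If $\alpha\ge\alpha_2$ then $M<\kappa$ for $0<f<2g$ and $M<B$ for $f>2g$. The only transition is then at $B=\kappa$, which is (iii).

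In the three phases $\partial\phi_\alpha/\partial f$ equals $0$, $\alpha\Lambda'(f-g)$ and $\alpha\Lambda'(f)$. It jumps by $\alpha\Lambda'(g)$ at the adsorbed-mixed boundary, by $\alpha[\Lambda'(f)-\Lambda'(f-g)]$ at the mixed-ballistic boundary, and by $\alpha\Lambda'(f)$ at the adsorbed-ballistic boundary. All three jumps are positive. Analyticity within each phase follows from that of $\Lambda$ on $(0,\infty)$.
\end{proof}

The adsorbed-mixed boundary thus lies on the curve $y=y_c(a)^2$, which does not depend on $\alpha$. In \cite{Bradly} this curve was proved to be an upper bound and was observed to agree with simulations. That $\alpha<\alpha_2$ is sufficient for a mixed phase also follows from (\ref{eq:chi}), as in \cite{Bradly}. Theorem \ref{th:phases} shows that it is necessary. We next let $a$ vary.

\begin{theo}
\label{th:global}
Let $0<\alpha<\frac12$.
\begin{enumerate}
\item[(i)] The equation $\alpha\log y_c(a)=(1-\alpha)[\kappa(a)-\log\mu]$ has a unique solution $a_\infty>a_c$. A sufficiently large force makes the walk ballistic if and only if $a<a_\infty$, and $y_{MB}\to\infty$ as $a\uparrow a_\infty$.
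\item[(ii)] Put $\alpha^*=\inf_{a>a_c}\alpha_2(a)$, so that $\alpha^*<\frac12$. If $\alpha>\alpha^*$, there is a direct adsorbed-ballistic transition for an interval of values of $a$, and there is a triple point with $a>a_c$ and $y>1$ at which $\kappa=M=B$.
\item[(iii)] If $d\ge5$, the point $(a_c,1)$ lies in the closure of the mixed phase when $\alpha<\frac14$, and does not when $\alpha>\frac14$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) The ratio $\Delta/g=[\Lambda(g)-\Lambda(0)]/g$ increases continuously and strictly from $0$ to $1$ as $a$ runs over $(a_c,\infty)$. Hence $\alpha_1$ increases continuously and strictly from $0$ to $\frac12$. The equation says that $\alpha_1(a)=\alpha$, so the first two assertions follow from Theorem \ref{th:phases}. For $a$ just below $a_\infty$ we have $\alpha_1<\alpha<\alpha_2$. A finite limit point $f$ of $\log y_{MB}$ would satisfy $D(f)=g$ at $a=a_\infty$, which is impossible.

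(ii) The function $\alpha_2$ is continuous, is less than $\alpha$ on some interval, and tends to $\frac12$ as $a\to\infty$ by (\ref{eq:largef}). On that interval Theorem \ref{th:phases}(iii) applies. At some larger $a$ we have $\alpha_2(a)=\alpha$, and there $\kappa=M=B$ at $y=y_c(a)^2$.

(iii) Let $\Gamma_\zeta(x)$ be the generating function of self-avoiding walks from $0$ to $x$, with weight $\zeta\in(0,1/\mu)$ per edge. Its rate of exponential decay along a coordinate axis, the mass $m(\zeta)>0$, exists and satisfies $\Gamma_\zeta(x)\le C_\zeta e^{-m(\zeta)\|x\|_\infty}$ \cite[Section 4.1]{MadrasSlade}. It follows that
\[
\sum_x\Gamma_\zeta(x)e^{fx_d}=\sum_nZ_n(f)\zeta^n
\]
converges for $0\le f<m(\zeta)$ and diverges for $f>m(\zeta)$. Hence $\Lambda(m(\zeta))=-\log\zeta$. For $d\ge5$ Hara and Slade \cite{HS} proved that $m(\zeta)\sim c(1-\mu\zeta)^{1/2}$ as $\zeta\uparrow1/\mu$, with $c>0$. Therefore $\Lambda(f)-\log\mu\sim f^2/c^2$ as $f\to0$, and $\alpha_2(a)\to\frac14$ as $a\downarrow a_c$. Since also $y_c(a)^2\to1$, the claim follows from Theorem \ref{th:phases}.
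\end{proof}

\section{Behaviour at low temperature}
\label{sec:lowT}

Write $a=e^{-\epsilon/k_BT}$, where $\epsilon<0$ is the energy of a visit. The physical force is $k_BT\log y$, and we write $\mathcal F_c(T)$ for its value when the walk leaves the adsorbed phase. As $a\to\infty$ we have $\kappa(a)=\log a+\log\mu_{d-1}+o(1)$ \cite{RW}, and $g=\kappa+o(1)$ by (\ref{eq:largef}). Both $\alpha_1$ and $\alpha_2$ tend to $\frac12$ from below. For fixed $\alpha$, as $T\to0$, Theorem \ref{th:phases} therefore gives
\[
\mathcal F_c(T)=\begin{cases}-2\epsilon+2k_BT\log\mu_{d-1}+o(T),&\alpha<\frac12,\\[2pt]
\alpha^{-1}\big(-\epsilon+k_BT[\log\mu_{d-1}-(1-\alpha)\log\mu_d]\big)+o(T),&\alpha\ge\frac12.\end{cases}
\]
At $\alpha=\frac12$ this is the result of \cite{JvRW2017}. The zero temperature force is continuous in $\alpha$, but the initial slope drops by $k_B\log\mu_d$ as $\alpha$ reaches $\frac12$. For $\alpha<\frac12$ the transition leads to the mixed phase, and the force-temperature curve is re-entrant for every $d\ge3$.

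\section{Holding a vertex at a fixed height}
\label{sec:height}

An experiment may control the height of the tip and measure the force. Theorem \ref{th:ldp} applies to this situation too. Let $a>a_c$, put $x^*=(1-\alpha)\Delta/g$, and define
\[
E(x)=\begin{cases}\alpha\kappa-gx,&0\le x\le\alpha\Lambda'(g),\\ \alpha\,\sigma(x/\alpha),&\alpha\Lambda'(g)\le x<\alpha.\end{cases}
\]

\begin{theo}
\label{th:height}
For $0<x<\alpha<1$,
\[
\lim_{n\to\infty}\frac1n\log\sum_{\omega:\,z_{\lfloor\alpha n\rfloor}=\lfloor xn\rfloor}a^v=\Phi(x)\equiv E(x)+(1-\alpha)\kappa-g\min[x,x^*].
\]
\end{theo}

\begin{proof}
We maximize $S$ subject to $h(\alpha)=x$, treating $[0,\alpha]$ and $[\alpha,1]$ separately.

For $\tau\ge g$ we have $\kappa\le\Lambda(\tau)$, so by (\ref{eq:fenchel}) the first interval contributes at most $\alpha\Lambda(\tau)-\tau x$. Take $\tau=g$ if $x\le\alpha\Lambda'(g)$, and take $\Lambda'(\tau)=x/\alpha$ otherwise. The bound becomes $E(x)$. In the first case it is attained by staying at zero and then rising with slope $\Lambda'(g)$. In the second it is attained by a straight line.

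If $h$ has no zero in $[\alpha,1]$, this interval contributes at most $(1-\alpha)\log\mu=(1-\alpha)\kappa-gx^*$, with equality for constant $h$. If $h$ has a zero there, it contributes at most $(1-\alpha)\kappa-gx$, as in (\ref{eq:loop}). This second bound is the larger only when $x<x^*$. It is then attained by descending with slope $-\Lambda'(g)$ and staying at zero, which is possible because $x^*\le(1-\alpha)\Lambda'(g)$.

The constrained maximum is thus $\Phi(x)$, and it is attained by a piecewise linear profile with slopes in $(-1,1)$. The second part of Lemma \ref{lem:lower}, with $\alpha$ as a partition point, gives the lower bound. For the upper bound use (\ref{eq:ldp}) with $G=0$ and $\KK=\{h:|h(\alpha)-x|\le\rho\}$. Since $\Phi$ is continuous we can let $\rho\to0$.
\end{proof}

For $x\ne x^*$ the reduced force needed to hold the vertex is
\[
-\Phi'(x)=\max\big[g,(\Lambda')^{-1}(x/\alpha)\big]+g\,\mathbf 1_{\{x<x^*\}}.
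\]
It begins with a plateau at $2g$. If $\alpha>\alpha_1$ then $x^*<\alpha$, and the force falls abruptly by $g$ at $x^*$, where the free end lets go of the surface. In this case $\Phi$ is not concave, so the fixed force and fixed height ensembles are not equivalent. In particular, they are inequivalent for pulling at the mid-point at every $a>a_c$.

\section{Pulling at several vertices}
\label{sec:many}

Let $F$ be a finite non-negative Borel measure on $(0,1]$, describing how the reduced force is distributed along the walk, and put
\[
W_n(a,F)=\sum_\omega a^v\exp\int z_{\lfloor sn\rfloor}\,F(ds).
\]
A single force corresponds to an atom of mass $f$ at $\alpha$. Write $F(s,t]$ for the mass of $(s,t]$, taken to be zero if $s\ge t$, and define
\[
B_F=\int_0^1\Lambda\big(F(s,1]\big)\,ds,\qquad M_F(t)=\int_0^1\Lambda\big(F(s,t]-g\big)\,ds.
\]
Note that $M_F(0)=\kappa$.

\begin{theo}
\label{th:many}
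For every $a>0$ and every such $F$,
\[
\lim_{n\to\infty}\tfrac1n\log W_n(a,F)=\max\Big[B_F,\ \sup_{0\le t\le1}M_F(t)\Big].
\]
\end{theo}

\begin{proof}
By Theorem \ref{th:ldp} the limit is the maximum of $J(h)=S(h)+\int h\,dF$. If $h(p)=0$, Fubini's theorem gives
\begin{equation}
\int_{(p,q]}h\,dF=\int_p^qF(s,q]\,h'(s)\,ds.
\label{eq:fubini}
\end{equation}

For the upper bound fix $h\in\HH$. The components of $\{h>0\}$ are \emph{arches} $(p,q)$, with $h(p)=h(q)=0$, and possibly one \emph{tail} $(p,1]$. Define the tension
\[
\tau(s)=\begin{cases}F(s,q]-g&\text{on an arch }(p,q),\\F(s,1]&\text{on the tail},\\-g&\text{where }h=0.\end{cases}
\]
Thus $\tau\ge-g$. The integral of $h'$ over an arch is zero, so (\ref{eq:fubini}) and (\ref{eq:fenchel}) give
\begin{equation}
J(h)=\kappa\,|\{h=0\}|+\int_{\{h>0\}}[\sigma(h')+\tau h']\,ds\le\int_0^1\Lambda(\tau(s))\,ds.
\label{eq:tension}
\end{equation}
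If $g=0$ then $0\le\tau(s)\le F(s,1]$, and $J(h)\le B_F$.

Suppose that $g>0$, and call a component \emph{taut} if $\tau>g$ somewhere on it. If no component is taut then $|\tau|\le g$, and $J(h)\le\kappa=M_F(0)$. A taut component with ends $p<q$ has $F(p,q]>g$, and these half-open intervals are disjoint, so only finitely many components are taut. Let $p<q$ now be the ends of the last one. For all $s\in[0,1]$ put $\tau^*(s)=F(s,q]-g$ if this component is an arch, and $\tau^*(s)=F(s,1]$ if it is the tail. We claim that $|\tau|\le|\tau^*|$ everywhere.
\begin{enumerate}
\item On the component itself $\tau=\tau^*$.
\item Before it, $\tau^*>g$, because $\tau^*$ is non-increasing and the component is taut. Every earlier component is an arch ending at or before $p$, so also $-g\le\tau\le\tau^*$.
\item There are points after it only if it is an arch. At these points $\tau^*=-g$ and $|\tau|\le g$, since no later component is taut.
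\end{enumerate}
Since $\Lambda$ is even and increases on $[0,\infty)$, (\ref{eq:tension}) gives $J(h)\le\int_0^1\Lambda(\tau^*)\,ds$. This is $M_F(q)$ or $B_F$.

For the lower bound, first take $h(s)=\int_0^s\Lambda'(F(r,1])\,dr$. Then (\ref{eq:fubini}) and the case of equality in (\ref{eq:fenchel}) give $J(h)\ge B_F$. Next fix $t$, and put
\[
\tau(s)=F(s,t]-g,\qquad k(s)=\int_0^s\Lambda'(\tau(r))\,dr,\qquad h=\max[k,0].
\]
The function $\tau$ is non-increasing, so $k$ is concave and $\{k\ge0\}$ is an interval $[0,q]$. By (\ref{eq:fubini}),
\[
\int h\,dF\ge\int_{(0,t]}h\,dF=\int_0^1(\tau+g)h'\,ds=\int_0^q\tau h'\,ds+gh(1)\ge\int_0^q\tau h'\,ds.
\]
Hence $J(h)\ge\int_0^q\Lambda(\tau)\,ds+(1-q)\kappa$. For $s>q$ we have $k(s)<0$, which forces $-g\le\tau(s)<0$ and so $\Lambda(\tau(s))\le\kappa$. Therefore $J(h)\ge\int_0^1\Lambda(\tau)\,ds=M_F(t)$.
\end{proof}

Suppose that forces $f_1,\dots,f_k>0$ act at fractions $0<t_1<\dots<t_k\le1$, and put $t_0=0$. Theorem \ref{th:many} says that the free energy is the largest of the $k+2$ numbers
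\begin{align*}
M_j&=\sum_{i=1}^j(t_i-t_{i-1})\,\Lambda(f_i+\dots+f_j-g)+(1-t_j)\kappa,\qquad0\le j\le k,\\
B_F&=\sum_{i=1}^k(t_i-t_{i-1})\,\Lambda(f_i+\dots+f_k)+(1-t_k)\log\mu.
\end{align*}

\begin{remark}
All $k$ mixed phases $M_1,\dots,M_k$ can occur in one experiment. Let $a>a_c$, and choose the positions so that $(t_{j+1}-t_j)\Delta>t_jg$ for $1\le j\le k$, where $t_{k+1}=1$. Since $|\Lambda'|<1$, we have $B_F-M_k\le t_kg-(1-t_k)\Delta<0$. Suppose that $f_j>2g$ and $f_{j+1}+\dots+f_k\le g$. Comparing integrands shows that $M_j>M_l$ for $l<j$. For $l>j$ put $R=f_{j+1}+\dots+f_l$. Convexity gives $\Lambda(R-g)\le\kappa-R\Delta/g$, so
\[
M_l-M_j\le R\,[t_j-(t_{j+1}-t_j)\Delta/g]<0.
\]
Thus $M_j$ is the strict maximum. If $f_i=4^{-i}\theta$, the conditions on the forces hold at $\theta=3\cdot4^jg$. Increasing the single parameter $\theta$ then takes the walk through all $k$ mixed phases.
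\end{remark}

\section{Discussion}
\label{sec:discussion}

The functions $\kappa$ and $\lambda$ determine the free energy of a tethered adsorbing walk however pulling forces normal to the surface are distributed along it. For a single force this completes the calculation begun in \cite{JvRW2017}, replaces the bounds of \cite{Bradly} by exact phase boundaries, and settles the order of the transitions into and out of the mixed phase. Mixtures of pushing and pulling forces are covered by the variational formula of Theorem \ref{th:ldp}, although the explicit solution in Theorem \ref{th:many} needs $F\ge0$.

One question from \cite{Bradly} is answered only in part. We have decided whether the mixed phase reaches $(a_c,1)$ when $d\ge5$ and $\alpha\ne\frac14$. For $d=2,3,4$, Theorem \ref{th:phases} reduces the question to the behaviour of $\Lambda$ at small force, in which the surface plays no role. The expected scaling is $\Lambda(f)-\log\mu\sim\text{const}\cdot f^{1/\nu}$, where $\nu$ is the metric exponent, with a logarithmic correction when $d=4$. We have not proved this. If it holds, then $\alpha_2(a)\to2^{-1/\nu}$ as $a\downarrow a_c$, and this number replaces $\frac14$ in Theorem \ref{th:global}(iii). The predicted value $\nu=\frac34$ for $d=2$ would give $2^{-4/3}\approx0.397$. This lies between $\frac38$ and $\frac7{16}$, the range in which the two boundaries of the mixed phase appear to merge in the simulations of \cite{Bradly}.

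\end{document}
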